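\documentclass[11pt]{amsart}

\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphlemma}[alphtheorem]{Lemma}

\def\KG{\operatorname{KG}}
\def\alt{\operatorname{alt}}
\def\salt{\operatorname{salt}}
\def\coind{\operatorname{coind}}
\def\conn{\operatorname{conn}}
\def\sdim{\operatorname{sdim}}
\def\Hom{\operatorname{Hom}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\BB{\mathcal{B}}
\def\XX{\mathcal{X}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\title{A Converse of the Generalized Gale Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi and Hajiabolhassan generalized Gale's lemma and deduced two combinatorial lower bounds for $\coind(B_0(G))+1$ and $\coind(B(G))+2$ from a Kneser representation of a graph $G$. We prove a converse of their lemma. It shows that each bound becomes an equality for a suitable representation of any sufficiently large blow-up of $G$. Hence the altermatic number and the strong altermatic number of a graph are exactly these two topological parameters. We also show that the blow-up cannot be avoided. It may have to be exponentially large for the first bound, and no computable function bounds its size for the second.
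\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Backgrounds and Motivations}
All graphs in this paper are finite and simple and have at least one edge. We write $[n]=\{1,\ldots,n\}$. A hypergraph $\HH$ has a finite vertex set $V(\HH)$, and its edges are distinct nonempty subsets of $V(\HH)$. The Kneser graph $\KG(\HH)$ has the edges of $\HH$ as vertices, two of them being adjacent when they are disjoint. If $\KG(\HH)$ is isomorphic to $G$, then $\HH$ is a {\it Kneser representation} of $G$.

Gale's lemma~\cite{Gale} places $n\geq 2k$ points on $S^{n-2k}$ so that every open hemisphere contains at least $k$ of them. B\'ar\'any~\cite{Barany} used it to reprove Lov\'asz's theorem~\cite{Lovasz} on Kneser graphs, and Schrijver~\cite{Schrijver} refined it to stable sets. Alishahi and Hajiabolhassan~\cite{AHGale} extended it to arbitrary increasing properties, as follows.

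For $X=(x_1,\ldots,x_n)\in\{+,-,0\}^n$, put $X^+=\{i: x_i=+\}$ and $X^-=\{i: x_i=-\}$. Let $\alt(X)$ be the largest length of a subsequence of nonzero entries in which consecutive signs differ. We write $X\subseteq Y$ if $X^+\subseteq Y^+$ and $X^-\subseteq Y^-$. A linear order $\sigma$ of an $n$-set $V$ identifies these vectors with the pairs of disjoint subsets of $V$. A {\it signed-increasing property} is a family $\PP$ of such pairs which is closed upwards and does not contain $(\varnothing,\varnothing)$. Set
$$\alt(\PP)=\min_\sigma\,\max\{\alt(X):\ X\notin\PP\}.$$
Given vectors $z_v\in\R^{d+1}$, $v\in V$, and a point $x\in S^d$, let
$$Z_x=\big(\{v:\langle x,z_v\rangle>0\},\ \{v:\langle x,z_v\rangle<0\}\big).$$

\begin{alphlemma}[\cite{AHGale}]\label{gale}
If $\PP$ is a signed-increasing property on $V$ and $d=|V|-\alt(\PP)-1\geq0$, then there are points $z_v\in S^d$, $v\in V$, such that $Z_x\in\PP$ for all $x\in S^d$.
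\end{alphlemma}

A hypergraph $\HH$ gives two such properties: that at least one of the two sets contains an edge, and that both do. Their alternation numbers are denoted by $\alt(\HH)$ and $\salt(\HH)$, respectively. The largest integers $d\geq-1$ for which the conclusion of Lemma~\ref{gale} holds for these two properties are denoted by $\dim(\HH)$ and $\sdim(\HH)$. The box complexes $B_0(G)$ and $B(G)$ in the next theorem are recalled in Section~\ref{prelim}.

\begin{alphtheorem}[\cite{AHGale}]\label{AH}
For every Kneser representation $\HH$ of a graph $G$,
\begin{itemize}
\item[{\rm a)}] $\chi(G)\geq\coind(B_0(G))+1\geq\dim(\HH)+1\geq|V(\HH)|-\alt(\HH)$,
\item[{\rm b)}] $\chi(G)\geq\coind(B(G))+2\geq\sdim(\HH)+2\geq|V(\HH)|-\salt(\HH)+1$.
\end{itemize}
\end{alphtheorem}

The right-hand sides depend on the representation. Their maxima over all $\HH$ for which $\KG(\HH)$ is homomorphically equivalent to $G$ are the {\it altermatic number} $\zeta(G)$ and the {\it strong altermatic number} $\zeta_s(G)$, respectively; see~\cite{AHJCTB,AHHed}. Theorem~\ref{AH} gives
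$$\coind(B_0(G))+1\geq\zeta(G)\qquad\mbox{and}\qquad\coind(B(G))+2\geq\zeta_s(G).$$
In~\cite{AHHed}, and in the survey of Daneshpajouh and Meunier~\cite{DM}, altermatic numbers appear as lower bounds for the coindices. We determine how much is lost in these inequalities.

\subsection{Main Results}
The {\it blow-up} $G(m)$ is obtained from $G$ by replacing each vertex by $m$ pairwise nonadjacent copies, and each edge by a complete bipartite graph. It is homomorphically equivalent to $G$.

Let $\BB(G)$ be the set of pairs $q=(q^+,q^-)$ of subsets of $V(G)$, not both empty, such that every vertex of $q^+$ is adjacent to every vertex of $q^-$. It is ordered by inclusion and has the involution $-q=(q^-,q^+)$. A {\it biclique property} is a nonempty subset $\QQ\subseteq\BB(G)$ which is closed upwards and invariant under the involution. Its order complex $\|\QQ\|$ is a free $\Z_2$-space.

Let $\HH$ be a Kneser representation of $G(m)$, with a fixed isomorphism. Every edge of $\HH$ is then a copy of a vertex of $G$, which we call its {\it label}. For disjoint $A,B\subseteq V(\HH)$, let $\lambda(A,B)$ be the pair formed by the set of labels of the edges contained in $A$ and the set of labels of the edges contained in $B$. This pair is either $(\varnothing,\varnothing)$ or a member of $\BB(G)$. Hence
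$$\PP(\HH,\QQ)=\{(A,B):\ \lambda(A,B)\in\QQ\}$$
is a signed-increasing property. Our first result says that, for all these properties, the spheres supplied by Lemma~\ref{gale} have the largest dimension that topology allows, once the representation is well chosen.

\begin{lemma}\label{converse}
Let $\QQ$ be a biclique property of a graph $G$. Every Kneser representation $\HH$ of a blow-up of $G$ satisfies
$$\coind(\|\QQ\|)+1\geq|V(\HH)|-\alt(\PP(\HH,\QQ)).$$
For every sufficiently large $m$, some Kneser representation of $G(m)$ attains equality.
\end{lemma}

For example, one may take for $\QQ$ the pairs whose two sides both contain a clique of size $r$, provided there are such pairs. This is the kind of property used in~\cite{AHGale} for multicolorings of stable Kneser graphs. The two simplest choices of $\QQ$ turn Theorem~\ref{AH} into an exact formula.

\begin{theorem}\label{exact}
For every graph $G$ and every sufficiently large $m$, the graph $G(m)$ has Kneser representations $\HH_1$ and $\HH_2$ such that
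\begin{itemize}
\item[{\rm a)}] $\coind(B_0(G))+1=|V(\HH_1)|-\alt(\HH_1)$,
\item[{\rm b)}] $\coind(B(G))+2=|V(\HH_2)|-\salt(\HH_2)+1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{zeta}
For every graph $G$,
$$\zeta(G)=\coind(B_0(G))+1\qquad\mbox{and}\qquad\zeta_s(G)=\coind(B(G))+2.$$
In particular, $\zeta(G)\geq\zeta_s(G)\geq\conn(B(G))+3$.
\end{corollary}

The last quantity is Lov\'asz's bound. So every lower bound on the chromatic number obtained from the connectivity or the coindex of a box complex can also be obtained by counting alternations.

It is natural to ask whether Theorem~\ref{exact} holds with $m=1$, that is, for the representations of $G$ itself which appear in Theorem~\ref{AH}. Our second theorem shows that it does not, even for the stronger parameters $\dim$ and $\sdim$.

\begin{theorem}\label{blowup}
The following assertions hold.
\begin{itemize}
\item[{\rm a)}] There are a constant $c>0$ and infinitely many graphs $G$ with $\coind(B_0(G))+1\geq4$ such that, for all $m\leq2^{c|V(G)|}$, every Kneser representation $\HH$ of $G(m)$ satisfies
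$$|V(\HH)|-\alt(\HH)\leq\dim(\HH)+1\leq3.$$
\item[{\rm b)}] For every integer $t\geq4$ and every computable function $\beta$ from the positive integers to themselves, there is a graph $G$ with $\coind(B(G))+2\geq t$ such that, for all $m\leq\beta(|V(G)|)$, every Kneser representation $\HH$ of $G(m)$ satisfies
$$|V(\HH)|-\salt(\HH)+1\leq\sdim(\HH)+2\leq3.$$
\end{itemize}
\end{theorem}

The construction for part (b) has two further consequences.

\begin{corollary}\label{undec}
Let $t\geq4$. No algorithm distinguishes the graphs with $\zeta_s(G)\leq3$ from those with $\zeta_s(G)\geq t$. Moreover, there is a graph with $\zeta_s(G)\leq3$ and $\zeta(G)\geq t$.
\end{corollary}

For comparison, the examples in~\cite{DM} show that $\coind(B_0(G))+1$ can exceed $\coind(B(G))+2$ by two.

\medskip
\noindent{\bf Remark.} The closest earlier work is that of Schultz~\cite{Schultz}, who showed that Schrijver graphs of fixed chromatic number and large order map to arbitrarily fine Borsuk graphs. Simonyi and Tardos~\cite{ST} described $\coind(B(G))$ by homomorphisms from Borsuk graphs, and $\zeta_s$ is monotone under homomorphisms~\cite{AHHed}. The formula for $\zeta_s$ can be obtained by combining these three facts, although we have not seen it stated. These facts concern covers of a sphere by hemispheres that all contain edges, and so they do not give the formula for $\zeta$ or the case of a general $\QQ$.

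Our proof of Lemma~\ref{converse} follows Schultz in treating a long alternating vector as an approximate point of a sphere. We use for this the step functions of Hobby and Rice~\cite{HR}. The last step of the proof extends a vertex-splitting argument from~\cite{AHHed}. In Theorem~\ref{blowup}(a) we obtain only a gap of one, and we do not know whether that gap can be arbitrarily large.

\medskip
Section~\ref{prelim} collects the topological results that we use. The proofs are in Section~\ref{proofs}.

\section{Topological Preliminaries}\label{prelim}
We refer to~\cite{Matousek} for background. A $\Z_2$-map is a continuous map commuting with given involutions, and spheres carry the antipodal involution. The coindex $\coind(T)$ of a $\Z_2$-space $T$ is the largest $d$ for which there is a $\Z_2$-map $S^d\to T$. It is finite for a finite free complex, and it is at least $\conn(T)+1$. Every $\Z_2$-map $S^d\to S^d$ has odd degree. Homology is taken with integer coefficients.

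\medskip
\noindent{\bf Box Complexes.}
The complex $B_0(G)$ is the simplicial complex on two copies of $V(G)$ whose poset of nonempty faces is $\BB(G)$. Thus $\|\BB(G)\|$ is its barycentric subdivision. The subcomplex $B(G)$ consists of the faces $q$ for which each of $q^+$ and $q^-$ has a common neighbor. Put
$$\Hom(K_2,G)=\{q\in\BB(G):\ q^+\neq\varnothing\mbox{ and }q^-\neq\varnothing\}.$$
This is a biclique property, and $\|\Hom(K_2,G)\|$ is $\Z_2$-homotopy equivalent to $B(G)$ \cite{Ziv}. Graph homomorphisms induce $\Z_2$-maps of all these spaces. Hence their coindices agree on homomorphically equivalent graphs.

The subposets $\{q^+\neq\varnothing\}$ and $\{q^-\neq\varnothing\}$ of $\BB(G)$ are contractible. For the first one, this follows from $q\supseteq(q^+,\varnothing)\subseteq(V(G),\varnothing)$, and the second is symmetric. Every chain of $\BB(G)$ lies in one of them, and they intersect in $\Hom(K_2,G)$. The Mayer--Vietoris sequence therefore gives an isomorphism
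\begin{equation}\label{mv}
H_3(\|\BB(G)\|)\cong H_2(\|\Hom(K_2,G)\|)
\end{equation}
which is natural with respect to graph homomorphisms.

Let $K$ be a finite simplicial complex with a simplicial involution $\nu$ that is free on $\|K\|$. Let $G_K$ be the graph on the nonempty faces of $K$ in which $\sigma$ and $\tau$ are adjacent if $\sigma\subseteq\nu\tau$ or $\nu\tau\subseteq\sigma$.

\begin{alphtheorem}[Csorba~\cite{Csorba}]\label{csorba}
The complex $B(G_K)$ is $\Z_2$-homotopy equivalent to $K$. For every graph $G$, the complex $B_0(G)$ is $\Z_2$-homotopy equivalent to the suspension of $B(G)$.
\end{alphtheorem}

A simplicial $\Z_2$-map $K\to K'$ induces a homomorphism $G_K\to G_{K'}$. Sending a chain $C$ of faces of $K$ to the pair $(C,\nu C)$ defines a $\Z_2$-map
$$\iota_K:\|K\|\longrightarrow\|\Hom(K_2,G_K)\|.$$
On second barycentric subdivisions, these maps commute with the induced maps. In particular, they are natural in homology.

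\medskip
\noindent{\bf Acyclic Maps.}
We need the Kan--Thurston theorem~\cite{KT} in the finite form of Maunder~\cite{Maunder}, together with the universal property of acyclic maps~\cite{HH}.

\begin{alphtheorem}\label{kt}
For every finite connected simplicial complex $L$, there are a finite aspherical simplicial complex $M$ and a map $\kappa:M\to L$ which is onto on fundamental groups and induces isomorphisms in homology for all local coefficient systems on $L$. Every map from $M$ to a CW complex that kills the kernel of $\pi_1(\kappa)$ factors through $\kappa$ up to homotopy.
\end{alphtheorem}

The fundamental group of a finite aspherical complex is torsion-free. We also use the existence of a finitely presented torsion-free group with unsolvable word problem~\cite{CM}.

\section{Proof of Main Results}\label{proofs}
We first record how a vector configuration gives a $\Z_2$-map.

\begin{lemma}\label{arr}
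Let $\HH$ be a Kneser representation of a blow-up of $G$, and let $\QQ$ be a biclique property of $G$. Suppose that vectors $z_v\in\R^{d+1}$, $v\in V(\HH)$, satisfy $\lambda(Z_x)\in\QQ$ for all $x\in S^d$. Then there is a $\Z_2$-map $S^d\to\|\QQ\|$. If $d=3$ and every four of the vectors are linearly independent, then this map can be chosen simplicial on a triangulation of $S^3$ with at most $16|V(\HH)|^3$ tetrahedra.
\end{lemma}

\begin{proof}
The vectors span $\R^{d+1}$, since $(\varnothing,\varnothing)\notin\QQ$. The hyperplanes orthogonal to the nonzero ones therefore cut $S^d$ into a regular cell complex. Its face poset is $\{Z_x:x\in S^d\}$, ordered by inclusion. The map $\lambda$ from this poset to $\QQ$ is order preserving and equivariant. So it is a simplicial $\Z_2$-map on the barycentric subdivision.

In the last case, put $n=|V(\HH)|$. The cell complex has $2\binom n3$ vertices, and each lies in $3!\cdot2^3=48$ maximal chains. The subdivision thus has $96\binom n3\leq16n^3$ tetrahedra.
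\end{proof}

\noindent{\bf Proof of Lemma~\ref{converse}.}
The inequality follows from Lemmas~\ref{gale} and~\ref{arr}. To attain equality, put $d=\coind(\|\QQ\|)\geq0$ and fix a $\Z_2$-map $g:S^d\to\|\QQ\|$.

\smallskip
{\it Step 1: step functions.}
Let $\Phi$ be the set of step functions $[0,1]\to\{1,-1\}$ with at most $d$ sign changes, taken up to null sets, with the $L^1$ metric. It is compact, being a continuous image of two copies of a $d$-simplex. For $f\in\Phi$, define
$$\mu(f)=\Big(\int_0^1f(t)\,t^i\,dt\Big)_{i=0}^d\in\R^{d+1}.$$
If $f$ changes sign exactly at $t_1,\ldots,t_j$, then $f(t)\prod_{i=1}^j(t-t_i)$ has constant sign almost everywhere, so its integral is nonzero. As $j\leq d$, this gives $\mu(f)\neq0$. Hence
$$F(f)=g\big(\mu(f)/\|\mu(f)\|\big)$$
is a continuous map $\Phi\to\|\QQ\|$ with $F(-f)=-F(f)$.

Write $F_q(f)$, $q\in\QQ$, for the barycentric coordinates of $F(f)$, and put $\delta=1/|\QQ|$. By uniform continuity, there is $\eta>0$ such that
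\begin{equation}\label{unif}
\|f-f'\|_1<\eta\quad\Longrightarrow\quad|F_q(f)-F_q(f')|<\delta\ \mbox{ for all }q\in\QQ.
\end{equation}
Fix an integer $n\geq d+2$ with $(6d+2)/n<\eta$.

\smallskip
{\it Step 2: labeling alternating vectors.}
Let $\XX$ be the set of vectors $X\in\{+,-,0\}^n$ with exactly $d$ zeros and $\alt(X)=n-d$. For $X\in\XX$, let $o(i)$ be the number of zeros before position $i$. There is a unique sign $\varepsilon$ such that
\begin{equation}\label{sign}
x_i=\varepsilon(-1)^{i+o(i)}\quad\mbox{whenever }x_i\neq0.
\end{equation}
Let $f_X$ take the value $\varepsilon(-1)^{o(i)}$ on the interval $(\frac{i-1}n,\frac in)$, for each $i\in[n]$. Then $f_X\in\Phi$ and $f_{-X}=-f_X$. Moreover, $f_X=(-1)^ix_i$ on the $i$th interval if $x_i\neq0$.

Some barycentric coordinate of $F(f_X)$ is at least $\delta$. So we can choose $q(X)\in\QQ$ with
$$F_{q(X)}(f_X)\geq\delta\qquad\mbox{and}\qquad q(-X)=-q(X).$$
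We claim that, for $X,Y\in\XX$,
\begin{equation}\label{hom}
X^+\cap Y^+=\varnothing\quad\Longrightarrow\quad\mbox{every vertex of }q(X)^+\mbox{ is adjacent to every vertex of }q(Y)^+.
\end{equation}
Indeed, $|X^+|+|Y^+|\geq n-d-1$. If these sets are disjoint, then at most $d+1$ positions have $x_i=y_i=-$, and no position has $x_i=y_i=+$. At most $2d$ positions have a zero in $X$ or in $Y$. At every other position, $x_i=-y_i\neq0$. Consequently,
$$\|f_X-f_{-Y}\|_1\leq\frac{2(3d+1)}n<\eta.$$
By~(\ref{unif}), the coordinate $F_{q(X)}(f_{-Y})$ is positive. So is $F_{q(-Y)}(f_{-Y})$. Thus $q(X)$ and $q(-Y)$ are comparable in $\QQ$. The larger of them contains $q(X)^+$ in its first side and $q(-Y)^-=q(Y)^+$ in its second side. This proves~(\ref{hom}).

\smallskip
{\it Step 3: the representation.}
Let $m\geq|\XX|$. We assign a set $S_u\subseteq[n]$ to each vertex $u$ of $G(m)$. For each $v\in V(G)$ and each $X\in\XX$ with $v\in q(X)^+$, reserve a separate copy $u$ of $v$ and put $S_u=X^+$. For all remaining vertices $u$, put $S_u=[n]$. These sets are nonempty, since $n-d\geq2$. By~(\ref{hom}),
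\begin{equation}\label{meet}
S_u\cap S_{u'}\neq\varnothing\quad\mbox{whenever $u$ and $u'$ are not adjacent in }G(m).
\end{equation}

Let $R$ be the family of independent sets of size one or two in $G(m)$. The ordered vertex set of $\HH$ consists of $n$ consecutive blocks, each of length $2|R|-1$. The odd places of the $i$th block are occupied by the symbols $(i,\rho)$, $\rho\in R$. Its even places are occupied by vertices that will lie in no edge. The edges of $\HH$ are
$$E_u=\{(i,\rho):\ i\in S_u,\ u\in\rho\in R\},\qquad u\in V(G(m)).$$
They are nonempty and distinct, because $(i,\{u\})$ lies only in $E_u$ for $i\in S_u$. If $u$ and $u'$ are adjacent, then no member of $R$ contains both, so $E_u\cap E_{u'}=\varnothing$. If they are distinct and not adjacent, then~(\ref{meet}) gives a common element $(i,\{u,u'\})$. Hence $\HH$ is a Kneser representation of $G(m)$.

\smallskip
{\it Step 4: the alternation number.}
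Put $N=|V(\HH)|$ and let $W\in\{+,-,0\}^N$ satisfy $\alt(W)\geq N-d$. We show that $\lambda(W)\in\QQ$. Since $\QQ$ is closed upwards, we may assume that $W$ has exactly $d$ zeros and that its nonzero entries alternate.

Call a block {\it damaged} if it contains a zero of $W$, and let $b$ be the number of damaged blocks. In an undamaged block, all odd places carry the same sign. Define $X\in\{+,-,0\}^n$ by letting $x_i$ be this sign if block $i$ is undamaged, and $x_i=0$ otherwise. Blocks have odd length, so formula~(\ref{sign}) for $W$ gives
$$x_i=\varepsilon(-1)^{i+o'(i)}\quad\mbox{whenever }x_i\neq0,$$
where $o'(i)$ counts the zeros of $W$ in the first $i-1$ blocks.

Consider two consecutive nonzero entries of $X$. Suppose that $j$ damaged blocks lie between them and contain $j'\geq j$ zeros in total. The two entries are equal exactly when $j'-j$ is odd, and in that case $j'\geq j+1$. So there are at most $d-b$ equal consecutive pairs. Therefore
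$$\alt(X)\geq(n-b)-(d-b)=n-d,$$
and some $Y\in\XX$ satisfies $Y\subseteq X$.

If $v\in q(Y)^+$, then a copy $u$ of $v$ has $S_u=Y^+$, and hence $E_u\subseteq W^+$. If $v\in q(Y)^-=q(-Y)^+$, then a copy $u$ of $v$ has $S_u=Y^-$, and hence $E_u\subseteq W^-$. Thus $\lambda(W)\supseteq q(Y)$, and so $\lambda(W)\in\QQ$. We conclude that $\alt(\PP(\HH,\QQ))\leq N-d-1$, which gives equality.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{exact} and Corollary~\ref{zeta}.}
For $\QQ=\BB(G)$, we have $\alt(\PP(\HH,\QQ))=\alt(\HH)$ and $\coind(\|\QQ\|)=\coind(B_0(G))$. For $\QQ=\Hom(K_2,G)$, we have $\alt(\PP(\HH,\QQ))=\salt(\HH)$ and $\coind(\|\QQ\|)=\coind(B(G))$. So Lemma~\ref{converse} gives the theorem.

Since $G(m)$ is homomorphically equivalent to $G$, the theorem gives the lower bounds on $\zeta(G)$ and $\zeta_s(G)$ in the corollary. Theorem~\ref{AH} gives the upper bounds. Finally, Theorem~\ref{csorba} implies $\coind(B_0(G))\geq\coind(B(G))+1$, and $\coind(B(G))\geq\conn(B(G))+1$.
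\hfill$\square$

\medskip
\noindent{\bf The Size of the Blow-up.}
Both parts of Theorem~\ref{blowup} rest on the fact that a graph with few vertices needs only a small ground set.

\begin{lemma}\label{small}
If $\HH$ is a Kneser representation of a graph with $N$ vertices, then this graph has a Kneser representation $\HH'$ with
$$|V(\HH')|\leq2N^2,\qquad\dim(\HH')\geq\dim(\HH),\qquad\sdim(\HH')\geq\sdim(\HH).$$
\end{lemma}

\begin{proof}
For each ordered pair $(e,e')$ of edges, including $e=e'$, mark one vertex of $e\cap e'$ and one vertex of $e\setminus e'$ whenever the set in question is nonempty. Delete all unmarked vertices from $V(\HH)$ and from its edges. The edges stay nonempty and distinct, and the same pairs intersect. A hemisphere that contained an edge still contains what is left of it.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{blowup}.}
a) We construct a free $\Z_2$-complex $K$ for each $l\geq1$. Remove from $S^2$ the interiors of two disjoint antipodal closed discs, and let $\gamma_0$ be one of the two boundary circles. For $i=1,\ldots,l$, glue a M\"obius band along its boundary to $\gamma_{i-1}$, and call its core circle $\gamma_i$. Then glue a disc $D$ to $\gamma_l$. Attach an antipodal copy of these bands and of $D$ to the circle $-\gamma_0$.

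The circle $\gamma_0$ is homotopic within the bands to $\gamma_l$ traversed $2^l$ times. It therefore contracts through $D$, and we obtain a $\Z_2$-map $S^2\to K$ which is the identity on the punctured sphere. A $2$-cycle of $K$ is determined by its coefficient $a$ on the punctured sphere. With suitable orientations, its coefficient is $2^{i-1}a$ on the $i$th band and $2^la$ on $D$, and likewise on the antipodal side. Thus $H_2(K)\cong\Z$, generated by the image $z$ of the fundamental class of $S^2$.

Let $O$ be the boundary of the octahedron. Define a $\Z_2$-map $\psi:K\to O$ by collapsing each of the two attached pieces to a point and identifying the quotient sphere with $O$, so that these two points become vertices. Then $\psi_*z=[O]$. Define $\varphi:K\to O$ in the same way, except that $D/\partial D$ is mapped onto $O$ with degree one and the antipodal disc is mapped equivariantly. The involution acts by $-1$ on both $z$ and $[O]$, so the two discs contribute equally to the degree. Hence
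$$\varphi_*z=(1+2^{l+1})\,\psi_*z.$$

Triangulate the punctured sphere, the M\"obius band and the disc once and for all, independently of $l$. Take these triangulations compatible along the circles $\gamma_i$ and fine enough for equivariant simplicial approximation. Both maps are constant on the bands, so we may then assume that $\varphi$ and $\psi$ are simplicial, and $K$ has $O(l)$ faces. Put $G=G_K$ and $T=G_O$. We have $|V(G)|\leq c_1l$ for an absolute constant $c_1$. Theorem~\ref{csorba} gives $\coind(B_0(G))\geq3$ and $H_3(\|\BB(G)\|)\cong\Z$.

The maps $\varphi$ and $\psi$ induce homomorphisms $G\to T$, and hence simplicial $\Z_2$-maps $\|\BB(G)\|\to\|\BB(T)\|$, which we denote by the same letters. Let $\xi_0\in H_3(\|\BB(G)\|)$ correspond to $(\iota_K)_*z$ under~(\ref{mv}). By naturality, $\varphi_*\xi_0=(1+2^{l+1})\psi_*\xi_0$, and $\psi_*\xi_0$ corresponds to $(\iota_O)_*[O]$. The latter class is nonzero, since composing $\iota_O$ with a $\Z_2$-homotopy equivalence $\|\Hom(K_2,T)\|\to O$ gives a map of odd degree. So $\xi_0\neq0$. Both third homology groups are infinite cyclic, and therefore
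\begin{equation}\label{ratio}
\varphi_*\xi=(1+2^{l+1})\,\psi_*\xi\qquad\mbox{for all }\xi\in H_3(\|\BB(G)\|).
\end{equation}

By Theorem~\ref{csorba}, there is a $\Z_2$-map $\|\BB(T)\|\to S^3$. Fix an integral simplicial cocycle $\omega$ representing the pullback of a generator of $H^3(S^3)$. Let $C$ be the largest absolute value of $\omega$ on a simplex. This constant does not depend on $l$.

Suppose now that $G(m)$ has a Kneser representation $\HH$ with $\dim(\HH)\geq3$. By Lemma~\ref{small}, we may assume that $n=|V(\HH)|\leq2(c_1lm)^2$. Projecting orthogonally to $\R^4$, we get vectors $z_v\in\R^4$ with $\lambda(Z_x)\in\BB(G)$ for all $x\in S^3$. Since $S^3$ is compact, this condition survives small perturbations. So we may assume that every four of the vectors are independent.

Lemma~\ref{arr} now gives a simplicial $\Z_2$-map $S^3\to\|\BB(G)\|$ on at most $16n^3$ tetrahedra. Let $\xi$ be the image of the fundamental class. The integer $\langle\omega,\psi_*\xi\rangle$ is the degree of a $\Z_2$-map $S^3\to S^3$, so it is odd. By~(\ref{ratio}),
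$$2^{l+1}<|\langle\omega,\varphi_*\xi\rangle|\leq16Cn^3\leq128\,C(c_1lm)^6.$$
For large $l$, this forces $m>2^{l/7}\geq2^{|V(G)|/(7c_1)}$. Together with Theorem~\ref{AH}, this proves part (a) with $c=1/(7c_1)$.

\medskip
b) Apply Theorem~\ref{kt} to a triangulation of $\R P^t$, obtaining $\kappa:M\to\R P^t$. The group $\Gamma=\pi_1(M)$ is torsion-free. Let $\epsilon:\Gamma\to\Z_2$ be the surjection induced by $\kappa$. Its kernel has finite index, so it is generated by finitely many nontrivial elements $g_1,\ldots,g_r$. Fix also a finitely presented torsion-free group $A$ with unsolvable word problem.

Let $w$ be a word in the generators of $A$. Form $M_w$ by wedging $M$ with $r$ copies of the presentation complex of $A$, and then attaching $r$ discs which identify $g_i$ with the word $w$ in the $i$th copy. The homomorphism $\epsilon$ extends to $\pi_1(M_w)$ by being trivial on the copies of $A$. Let $K_w$ be the corresponding double cover, equivariantly triangulated, and put $G_w=G_{K_w}$. All choices other than $w$ are fixed, so $G_w$ can be computed from $w$. We claim that
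\begin{equation}\label{dich}
\coind(B(G_w))\geq t\ \mbox{ if }w=1\mbox{ in }A,\qquad\coind(B(G_w))\leq1\ \mbox{ if }w\neq1\mbox{ in }A.
\end{equation}
By Theorem~\ref{csorba}, it is enough to prove this for $K_w$.

If $w=1$, then the inclusion $M\to M_w$ kills every $g_i$, and hence the kernel of $\epsilon$. By Theorem~\ref{kt}, it is homotopic to $h\circ\kappa$ for some $h:\R P^t\to M_w$. Then $\epsilon\circ h_*$ is an isomorphism, so $h$ lifts to a $\Z_2$-map $S^t\to K_w$.

If $w\neq1$, then $w$ and all the $g_i$ have infinite order. Thus $\pi_1(M_w)$ is an iterated free product of torsion-free groups with amalgamation over infinite cyclic subgroups, and so it is torsion-free. A $\Z_2$-map $S^2\to K_w$ would induce a map $\R P^2\to M_w$ sending the generator of $\pi_1(\R P^2)$ to an element with nonzero image under $\epsilon$. This element would have order two, which is impossible. This proves~(\ref{dich}).

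Consider the following statement about $w$.
\begin{quote}
For some $m\leq\beta(|V(G_w)|)$, there are a Kneser representation $\HH$ of $G_w(m)$ with at most $2(m|V(G_w)|)^2$ vertices and vectors $z_v\in\R^3$, $v\in V(\HH)$, such that $\{v:\langle x,z_v\rangle>0\}$ contains an edge of $\HH$ for every $x\in S^2$.
\end{quote}
Only finitely many hypergraphs are involved, and they can be listed. For each of them, the condition is a first-order sentence over the reals. So the statement is decidable by Tarski's theorem. If it holds, then Lemma~\ref{arr}, applied with $\QQ=\Hom(K_2,G_w)$, gives $\coind(B(G_w))\geq2$. Then $w=1$ by~(\ref{dich}).

The word problem of $A$ is unsolvable, so the statement must fail for some word $w$ with $w=1$ in $A$. Take $G=G_w$ for this word. By~(\ref{dich}), we have $\coind(B(G))+2\geq t$. If a Kneser representation of $G(m)$ with $m\leq\beta(|V(G)|)$ had $\sdim\geq2$, then Lemma~\ref{small} and an orthogonal projection to $\R^3$ would make the statement true. So all these representations have $\sdim\leq1$, and Theorem~\ref{AH} completes the proof.
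\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{undec}.}
By Corollary~\ref{zeta} and~(\ref{dich}), we have $\zeta_s(G_w)\geq t$ if $w=1$, and $\zeta_s(G_w)\leq3$ otherwise. An algorithm separating these two cases would solve the word problem of $A$.

For the second assertion, let $K$ be the double cover of $M$ defined by $\epsilon$. Since $\pi_1(M)$ is torsion-free, the argument above gives $\coind(K)\leq1$. By Theorem~\ref{kt}, the complex $K$ has the homology of $S^t$. Its suspension is simply connected and has the homology of $S^{t+1}$, so it is $t$-connected and has coindex at least $t+1$. Theorem~\ref{csorba} and Corollary~\ref{zeta} now give $\zeta_s(G_K)\leq3$ and $\zeta(G_K)\geq t+2$.
\hfill$\square$

\end{document}
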